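\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 1$'$}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\G{\Gamma}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Counting triangles in the few products, many sums problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murphy, Rudnev, Shkredov and Shteinikov bounded the additive energy of a real or
complex set $A$ with $|AA|\le M|A|$ by $O(M^{8/5}|A|^{49/20}\log^{1/5}|A|)$. They
obtained the same bound, with $M=1$, for subgroups of $\F_p^\times$ of order at most
$\sqrt p$. We give a short proof, in both settings, of the stronger estimate
$$
\E(A)\ll M^{11/9}|A|^{22/9}\log^{7/6}|A|,
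$$
by counting triples of elements whose differences are popular.

The same count yields their other main result, a lower bound for $|A-A|^3|AA|^5$.
Two further lemmata remove its logarithmic loss, so that $|A-A|^3|AA|^5\gg|A|^{10}$.
\end{abstract}

\section{Introduction}

Throughout, $A$ is a finite set of nonzero elements of a field, and $n=|A|\ge2$.
Its difference, product and ratio sets are $A-A$, $AA$ and $A/A$, while $A^k$ is a
Cartesian power. Put $M=|AA|/n$ and
$$
r(x)=|\{(a,b)\in A^2: a-b=x\}|,\qquad
\E(A)=\sum_x r(x)^2,\qquad \E_3(A)=\sum_x r(x)^3 .
$$
The quantity $\E(A)$ is the additive energy. Constants implied by $\ll$ and $\gg$
are absolute, and logarithms are binary.

Erd\H os and Szemer\'edi \cite{ES} conjectured that the sum set or the product set
must have size $n^{2-o(1)}$. Over the reals this has recently been disproved
\cite{BSSZ}. The \emph{few products, many sums} problem concerns the case of small
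$M$. One seeks lower bounds for $|A\pm A|$ and upper bounds for $\E(A)$, with
explicit dependence on $M$. We treat sets $A\subset\C$, real sets included, and
subgroups $A=\G$ of $\F_p^\times$, for which $M=1$.

\medskip
Each setting has its incidence theorem, and these are the only two results that we
use without proof. The first is due to Szemer\'edi and Trotter \cite{ST} over the
reals, and to T\'oth \cite{To} over $\C$.

\begin{theorem}\label{t:ST}
There are $O((ml)^{2/3}+m+l)$ incidences between $m$ points and $l$ lines in $\C^2$.
For $k\ge2$, there are $O(m^2/k^3+m/k)$ lines containing at least $k$ of the points.
\end{theorem}

The second is Mit'kin's form \cite{Mit} of an estimate that Heath-Brown and Konyagin
\cite{HK} proved by Stepanov's method; it is also stated in \cite{S3}. For a pair of
cosets $\theta=(u\G,v\G)$, let $\ell(\theta)$ be the number of
$(x,y)\in u\G\times v\G$ with $x+y=1$.

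\begin{theoremprime}
Let $\G$ be a subgroup of $\F_p^\times$, and let $\Theta$ be a set of pairs of cosets
with $|\G|^4|\Theta|<p^3$ and $|\Theta|\le33^{-3}|\G|^2$. Then
$\sum_{\theta\in\Theta}\ell(\theta)\ll(|\G||\Theta|)^{2/3}$.
\end{theoremprime}

A single application of these theorems, as in \cite{El} and \cite{HK}, gives
$\E(A)\ll Mn^{5/2}$ and $|A-A|\gg n^{3/2}/M$. Shkredov's eigenvalue method
\cite{S1,S2} lowered the energy exponent to $32/13$. The two main results of Murphy,
Rudnev, Shkredov and Shteinikov \cite[Theorems 3 and 2]{MRSS} are
\begin{align}
\E(A)&\ll M^{8/5}n^{49/20}\log^{1/5}n, \label{old:E}\\
|A-A|^3|AA|^5&\gg n^{10}/\log^{1/2}n, \label{old:D}
\end{align}
for real or complex sets, and for subgroups of order at most $\sqrt p$.

Olmezov, Semchankau and Shkredov \cite{OSS} later obtained
$\E(A)\ll M^{7/3}n^{22/9}\log^{O(1)}n$ for real sets. This is the closest earlier
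work. It does not cover subgroups, and even together with the bound $Mn^{5/2}$ it
does not give \eqref{old:E} when $n^{1/132}<M<n^{1/12}$. Bloom's elementary method
\cite{Bl} needs weaker hypotheses, and reaches the exponent $123/50$.

Our first theorem contains \eqref{old:E} in full, since $11/9<8/5$ and $22/9<49/20$.

\begin{theorem}\label{t:E}
If $A\subset\C$, or if $A$ is a subgroup of $\F_p^\times$ with $n\le\sqrt p$, then
$$
\E(A)\ll M^{11/9}n^{22/9}\log^{7/6}n .
$$
\end{theorem}

The proof of \eqref{old:E} in \cite{MRSS} uses a truncated matrix and its
Perron--Frobenius eigenvector, a bound for the six-variable energy $\mathsf T_3(A)$,
Pl\"unnecke's inequality and two optimised cutoffs. The proof in \cite{OSS} uses an
eigenvalue lemma, a covering lemma, Pl\"unnecke's inequality and the norm property of
energies. Here we need only the trace of the cube of a Gram matrix and a count of
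triangles with popular sides.

Two observations make this enough. Over $\C$, the count of rich lines that bounds the
set of popular differences also bounds its product with $A$ (Lemma \ref{l:rich}).
In a subgroup, each triangle gives two solutions of $x+y=1$ in one pair of cosets
(Lemma \ref{l:group}).

\medskip
The second theorem contains \eqref{old:D}.

\begin{theorem}\label{t:D}
If $A\subset\C$, then
$$
|A-A|^6|AA|^9\gg\frac{n^{19}}{\log^3(2M)},\qquad\text{and hence}\qquad
|A-A|^3|AA|^5\gg n^{10}.
$$
If $A$ is a subgroup of $\F_p^\times$ with $n\le\sqrt p$, then $|A-A|\gg n^{5/3}$.
\end{theorem}

The argument given for \eqref{old:D} in the arXiv text of \cite{MRSS} actually yields
$\log^{3/2}n$ in place of $\log^{1/2}n$. That argument is already short, and we
recover it in a few lines in Section \ref{s:D}. Reaching the printed inequality takes
two further lemmata. For complex sets, then, Theorem \ref{t:D} repairs and strengthens
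\eqref{old:D} rather than shortening its proof. The simplification lies in
Theorem \ref{t:E}, and in the subgroup case of both theorems.

Several ingredients are borrowed. The trace inequality \eqref{trace} is Shkredov's
\cite{S1}. The use of $\E_3$ in \eqref{CS} comes from \cite{SS,SV}. Lemma
\ref{l:schur} and the case $B=\{1\}$ of Lemma \ref{l:rich} are standard forms of
Elekes' argument. Dilating popular differences by $A$ is the idea of \cite{MRSS},
developed in \cite{OSS}. Lemma \ref{l:mult} combines a Katz--Koester inclusion
\cite{KK} with a minimal choice in the manner of Petridis \cite{Pe}. Lemma
\ref{l:group} follows the pattern of Beck's theorem \cite{Be}, and of the use of
Theorem 1$'$ in \cite{S3}.

\section{Popular differences and triangles: basic lemmata}\label{s:basic}

For $\tau>0$ put
$$
P_\tau=\{x\ne0: r(x)\ge\tau\}.
$$
Until Section \ref{s:group} we assume that $A\subset\C$.

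Theorem \ref{t:ST} will only be applied to a grid $U\times V$ of $m$ points and to
lines parallel to neither axis. Such a line contains at most $\sqrt m$ of the points.
We have $\min(m,l\sqrt m)\le(ml)^{2/3}$, and $m/k\le m^2/k^3$ for $k\le\sqrt m$.
So the two bounds of the theorem become
\begin{equation}\label{grid}
O\big((ml)^{2/3}+l\big)\ \text{ incidences},\qquad
O(m^2/k^3)\ \text{ lines with at least $k\ge2$ points}.
\end{equation}

\begin{lemma}\label{l:rich}
For any finite $B\subset\C^\times$ one has $|BP_\tau|\ll M^2n|BA|^2\tau^{-3}$.
In particular,
\begin{equation}\label{rich}
|P_\tau|\ll\frac{M^2n^3}{\tau^3},\qquad
|AP_\tau|\ll\frac{M^4n^3}{\tau^3},\qquad
\E_3(A)\ll M^2n^3\log n .
\end{equation}
\end{lemma}

\begin{proof}
Since $BP_\tau\subset BA-BA$, we may assume that $\tau\ge2$. For each $s\in BP_\tau$
fix one factorisation $s=\beta x$ with $\beta\in B$, $x\in P_\tau$. For each $c\in A$
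consider the line
$$
v=\frac{\beta}{c}\,u-s .
$$
It passes through $(ca,\beta b)$ whenever $a-b=x$, so it contains at least $\tau$
points of $AA\times BA$. Its intercept determines $s$, and then its slope determines
$c$. There are therefore $n|BP_\tau|$ such lines, and \eqref{grid} gives
$n|BP_\tau|\ll|AA|^2|BA|^2\tau^{-3}$.

Taking $B=\{1\}$ and $B=A$ gives the first two bounds in \eqref{rich}. The third
follows from $\E_3(A)\le n^3+\sum_\tau(2\tau)^3|P_\tau|$, where $\tau$ runs over the
powers of two in $[1,n]$.
\end{proof}

Let $N(X,Y,Z)$ be the number of solutions of $x+y+z=0$ in $X\times Y\times Z$.

\begin{lemma}\label{l:schur}
Let $B,X\subset\C^\times$ and $Y,Z\subset\C$ be finite, with $B$ nonempty. Then
$$
N(X,Y,Z)^3\ll|BX|^2|Y|^2|Z|^2/|B| .
$$
\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty and, by symmetry, that $|Z|\le|Y|$. A solution
$(x,y,z)$ and an element $\beta\in B$ give an incidence between the point
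$(\beta x,y)\in BX\times Y$ and the line $u/\beta+v+z=0$. This incidence determines
$\beta,x,y,z$. There are $l=|B||Z|$ lines and $m=|BX||Y|\ge l$ points, so
\eqref{grid} gives $|B|N(X,Y,Z)\ll(ml)^{2/3}$.
\end{proof}

Define the set of \emph{triangles} with sides in $X,Y,Z$ by
$$
W(X,Y,Z)=\{(a,b,c)\in A^3:\ a-b\in X,\ b-c\in Y,\ c-a\in Z\}.
$$
For $t\in A^3$, let $\mu(t)$ be the number of $x$ with $t-(x,x,x)\in A^3$. A given
$x$ is counted by $r(x)^3$ triples, so $\sum_t\mu(t)=\E_3(A)$. Exactly $\mu(t)$ triples
have the same sides as $t$, and the sides sum to zero. Therefore
\begin{equation}\label{classes}
\sum_{t\in W(X,Y,Z)}\frac1{\mu(t)}\le N(X,Y,Z),
\end{equation}
and by the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
|W(X,Y,Z)|^2\le\E_3(A)\,N(X,Y,Z).
\end{equation}

\begin{corollary}\label{c:tri}
For all $\tau_1,\tau_2,\tau_3\ge1$,
\begin{equation}\label{tri}
\tau_1\tau_2\tau_3\,|W(P_{\tau_1},P_{\tau_2},P_{\tau_3})|
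\ll M^{11/3}n^{13/3}\log^{1/2}n .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{l:schur} with $B=A$, and \eqref{rich}, we have
$N(P_{\tau_1},P_{\tau_2},P_{\tau_3})\ll M^{16/3}n^{17/3}(\tau_1\tau_2\tau_3)^{-2}$.
Substitute this and the bound for $\E_3(A)$ into \eqref{CS}.
\end{proof}

\section{Proof of Theorem \ref{t:E}}\label{s:E}

Let $R$ be the $n\times n$ matrix with entries
$$
R_{ab}=r(a-b)=|(A-a)\cap(A-b)|,\qquad a,b\in A .
$$
It is a Gram matrix, so its eigenvalues are nonnegative. Its entries sum to $\E(A)$,
so its largest eigenvalue is at least $\E(A)/n$. Hence
\begin{equation}\label{trace}
\Big(\frac{\E(A)}n\Big)^3\le\operatorname{tr}R^3
=\sum_{a,b,c\in A}r(a-b)\,r(b-c)\,r(c-a).
\end{equation}
The terms in which two of $a,b,c$ coincide contribute at most
$3n\E_3(A)\ll M^2n^4\log n$.

Sort the other terms by the powers of two $\tau_1,\tau_2,\tau_3$ for which the three
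factors lie in $[\tau_1,2\tau_1)$, $[\tau_2,2\tau_2)$ and $[\tau_3,2\tau_3)$. There
are $O(\log^3n)$ classes, and each contributes at most eight times the left-hand side
of \eqref{tri}. Thus
$$
\E(A)^3\ll M^{11/3}n^{22/3}\log^{7/2}n ,
$$
which is the theorem for $A\subset\C$.

This argument used only \eqref{tri} and the bound for $\E_3(A)$. Section
\ref{s:group} supplies both for subgroups. \qed

\section{Proof of Theorem \ref{t:D}}\label{s:D}

Write $D=A-A$ and $\Delta=n^2/(4|D|)$. At most $n+n^2/4$ pairs $(a,b)$ have
$a-b\notin P_\Delta$, so
\begin{equation}\label{many}
|W(P_\Delta,D,D)|\ge n^3/4 .
\end{equation}
For a finite nonempty $B\subset\C^\times$ put $G(B)=|BA|^4/|B|$. Every element of
$BP_\tau$ is a difference of two elements of $BA$ in at least $\tau$ ways. So
$|BP_\tau|\le|BA|^2/\tau$, and Lemma \ref{l:schur} gives
\begin{equation}\label{ND}
N(P_\tau,D,D)^3\ll G(B)\,|D|^4\tau^{-2}.
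\end{equation}
With $B=A$ and $\tau=\Delta$, the estimates \eqref{rich}, \eqref{CS}, \eqref{many}
and \eqref{ND} already yield
$$
|A-A|^3|AA|^5\gg n^{10}/\log^{3/2}n .
$$
This is the argument of \cite{MRSS}.

To remove the logarithm, we weight each $t\in A^3$ by
$$
\psi(t)=|\{y\in\C^\times: yt\in(AA)^3\}| .
$$
Small weights allow a better choice of $B$, and large weights force $\mu(t)$ to be
small. The next two lemmata, proved in Section \ref{s:lemmata}, make this precise.

\begin{lemma}\label{l:mult}
There is a finite nonempty $B\subset\C^\times$ with
$G(B)\sum_{t\in A^3}\psi(t)^{-3}\le M^3n^3$.
\end{lemma}

\begin{lemma}\label{l:coll}
For $\tau>0$ put $W_\tau=W(P_\tau\setminus P_{2\tau},D,D)$ and
$\Lambda_\tau=\log(2+M^{4/3}n^{-1/3}\tau)$. Then
$$
\sum_{t\in W_\tau}\psi(t)\mu(t)\ll M^2n^4\Lambda_\tau .
$$
\end{lemma}

Take $B$ from Lemma \ref{l:mult}. H\"older's inequality, followed by
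\eqref{classes}, \eqref{ND} and the two lemmata, gives
$$
|W_\tau|^7\le
\Big(\sum_{t\in W_\tau}\psi(t)\mu(t)\Big)^3
\Big(\sum_{t\in W_\tau}\frac1{\mu(t)}\Big)^3
\sum_{t\in W_\tau}\frac1{\psi(t)^3}
\ll M^9n^{15}|D|^4\tau^{-2}\Lambda_\tau^3 ,
$$
since $G(B)$ cancels. Take seventh roots and sum over $\tau=2^j\Delta$, $j\ge0$.
Here $\Lambda_\tau\le(j+1)\Lambda_\Delta$, and $\sum_j2^{-2j/7}(j+1)^{3/7}$ converges.
So \eqref{many} gives
$$
n^{21}\ll M^9n^{15}|D|^4\Delta^{-2}\Lambda_\Delta^3 .
$$
In terms of $K=n^{5/3}/|D|$, this says that $K^2\ll M^3\log(2+M^{4/3}K)$.

If $K\le M^2$, the logarithm is $O(\log 2M)$. If $K>M^2$, then
$K^2\ll K^{3/2}\log(2+K^2)$, so $K\ll1$. In both cases $K^6\ll M^9\log^3(2M)$, which is
the first inequality of the theorem. The second follows because $\log^3(2M)\ll M$.
Subgroups are treated in Section \ref{s:group}. \qed

\section{Proofs of the lemmata on weights}\label{s:lemmata}

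\subsection{Proof of Lemma \ref{l:mult}}

For $t\in A^3$ let $B_t=\{y: yt\in A^3\}$, a finite set containing $1$. The orbit
$\C^\times t$ has $|B_t|$ points in $A^3$ and $\psi(t)$ points in $(AA)^3$. Summing
orbit by orbit, we get
$$
\sum_{t\in A^3}\frac{\psi(t)}{|B_t|}\le|AA|^3 .
$$
Every $y\in B_tA$ satisfies $yt\in(AA)^3$, so $|B_tA|\le\psi(t)$. Let $B$ be one of
the sets $B_t$ for which $G(B_t)$ is least. Then $G(B)\psi(t)^{-3}\le\psi(t)/|B_t|$
for every $t$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{l:coll}}

For $x\in\C$ and $y\in\C^\times$ let
$$
A_{x,y}=\{a\in A:\ a-x\in A,\ ya\in AA\}.
$$
The sum in question is the number of $(t,x,y)$ with $t=(a,b,c)\in W_\tau$ and
$a,b,c\in A_{x,y}$. Write $k=|A_{x,y}|$, and note that $k\ge2$ because $a\ne b$.
There are three cases.

\smallskip
\emph{Case $x=0$.} There are at most $n^3$ choices of $t$ and $Mn$ choices of $y$.
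The contribution is at most $Mn^4$.

\smallskip
\emph{Case $k\le n/\tau$.} Choose $(a,b)$ in at most $n^2$ ways, then $x$ in
$r(a-b)<2\tau$ ways, then $y$ in at most $Mn$ ways, and finally $c$ in at most
$n/\tau$ ways. The contribution is at most $2Mn^4$.

\smallskip
\emph{Case $x\ne0$ and $k>n/\tau$.} Here $k\le r(x)$, so $x\in P_k$. By \eqref{rich}
we have $n\le|AP_k|\ll M^4n^3k^{-3}$, that is, $k\ll M^{4/3}n^{2/3}$. Thus $k$ lies
in one of $O(\Lambda_\tau)$ dyadic ranges.

The line $v=u/y-x$ determines $(x,y)$, and it contains the $k$ points $(ya,a-x)$,
$a\in A_{x,y}$, of the grid $AA\times A$. By \eqref{grid}, the range
$2^i\le k<2^{i+1}$ therefore contains $O(M^2n^48^{-i})$ pairs $(x,y)$. Each pair
accounts for at most $8^{i+1}$ triples $t$. The contribution is
$O(M^2n^4\Lambda_\tau)$. \qed

\begin{remark}
Both theorems remain true with $A/A$ in place of $AA$, including in the definitions
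of $M$ and $\psi$. In the proof of Lemma \ref{l:rich}, replace $c$ by $1/c$. Use
$B=A^{-1}$ wherever $B=A$ was used, and $B_t^{-1}$ in Lemma \ref{l:mult}.
\end{remark}

\section{Multiplicative subgroups}\label{s:group}

Now let $A=\G$ be a subgroup of $\F_p^\times$ with $n\le\sqrt p$. We may assume that
$n\ge33^3$, since otherwise both theorems are trivial. Theorem 1$'$ applies to every
$\Theta$ with $|\Theta|\le33^{-3}n^2$, because then $n^4|\Theta|<n^6\le p^3$.

For $x\ne0$ we have $r(x)=\ell(x^{-1}\G,-x^{-1}\G)$. So $P_\tau$ is a union of $k$
cosets, where $k\le|\G-\G|/n\le n\le33^{-3}n^2$. Theorem 1$'$ gives
$k\tau\ll(nk)^{2/3}$. Consequently, as in Lemma \ref{l:rich},
\begin{equation}\label{richG}
|P_\tau|\ll n^3\tau^{-3},\qquad \E_3(\G)\ll n^3\log n .
\end{equation}
The triangles can now be counted directly.

\begin{lemma}\label{l:group}
If $X,Y,Z\subset\F_p^\times$ are unions of cosets of $\G$, then
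$$
|W(X,Y,Z)|\ll n^{4/3}(|X||Y||Z|)^{1/3}.
$$
\end{lemma}

\begin{proof}
Put $J=|X||Y||Z|/n^3$. We must show that $|W(X,Y,Z)|\ll n^{7/3}J^{1/3}$. There are
only $n^3$ triples, so we may assume that $J\le33^{-3}n^2$. Let $\Theta$ be the set of
pairs $\big((-y/x)\G,(-z/x)\G\big)$ with $x\in X$, $y\in Y$, $z\in Z$. Then
$|\Theta|\le J$.

The sides $x=a-b$, $y=b-c$, $z=c-a$ of a triangle satisfy
$$
x+y+z=0,\qquad cx+ay+bz=0 .
$$
So with $u=-y/x$ and $v=-z/x$ we have
$$
u+v=1,\qquad u\,\frac ac+v\,\frac bc=1 .
$$
These are two of the $\ell(\theta)$ solutions belonging to
$\theta=(u\G,v\G)\in\Theta$. They determine $a/c$ and $b/c$, and together with $c$
they determine the triangle. Hence
$$
|W(X,Y,Z)|\le n\sum_{\theta\in\Theta}\ell(\theta)^2 .
$$
List the values $\ell(\theta)$, $\theta\in\Theta$, as $\ell_1\ge\ell_2\ge\cdots$.
Theorem 1$'$, applied to the first $j$ pairs, gives $j\ell_j\ll(nj)^{2/3}$. Therefore
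$\sum_j\ell_j^2\ll n^{4/3}\sum_{j\le J}j^{-2/3}\ll n^{4/3}J^{1/3}$.
\end{proof}

Lemma \ref{l:group} and \eqref{richG} give \eqref{tri} with $M=1$. So the argument of
Section \ref{s:E} proves Theorem \ref{t:E} for $\G$.

Taking $X=Y=Z=(\G-\G)\setminus\{0\}$ in the lemma gives
$$
n(n-1)(n-2)\ll n^{4/3}|\G-\G| .
$$
This is the subgroup case of Theorem \ref{t:D}. It removes the factor
$\log^{-1/2}n$ from the bound of Shkredov and Vyugin \cite{SV}.

\begin{remark}
An analogue of Lemma \ref{l:schur} for unions of cosets is stated in \cite{SV} and
used in \cite{S1}. It too would lead to the exponent $22/9$ for subgroups. We recall
that exponent being claimed in an early version of \cite{S1}, although \cite{MRSS}
gives $32/13$ as the previous record. We do not see how to deduce the analogue from
Theorem 1$'$, and Lemma \ref{l:group} avoids it. Lewko's recent Szemer\'edi--Trotter
theorem in arbitrary fields \cite{Le} offers another approach to subgroups, but it is
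not needed here.
\end{remark}

\end{document}
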